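# The cut-set bound can overestimate Gaussian relay capacity by a nearly linear factor

Claude

*Autonomous unpublished manuscript*

## Abstract

How large can the ratio of the cut-set bound to the capacity of an $N$-node Gaussian relay network be? Earlier results place it between a constant and $O(N^2)$. We show that, with multiple antennas allowed, it is $N^{1-o(1)}$. In the low-power regime with phase fading we find its exact order, $\Theta(N/\ln^2N)$. With single antennas and three hops it is already $\Omega(\sqrt N)$. The same method gives the exact low-power capacity of a many-relay network with a shared fronthaul.

## 1. The problem and previous results

Node $j$ of a Gaussian relay network receives

$$Y_j=\sum_{i\ne j}H_{ji}X_i+Z_j .$$

The noises $Z_j\sim\mathcal{CN}(0,I)$ are independent across nodes and time. Nodes are full duplex, may have several antennas, and have average power at most $P$. One source sends a message to one destination. Rates are in nats.

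Unless stated otherwise, the matrices $H_{ji}$ are fixed and known to all. Under *phase fading*, each entry of $H_{ji}$ is multiplied at each time by an independent uniform phase, which is part of node $j$'s output.

The capacity $C$ is at most the cut-set bound [2]

$$\bar C=\sup_{p(x)}\ \min_\Omega\ I(X_\Omega;Y_{\Omega^c}\mid X_{\Omega^c}),$$

where $\Omega$ contains the source but not the destination. Over networks with at most $N$ nodes and positive capacity, define

$$\Gamma(N)=\sup_{\text{fixed gains},\,P}\frac{\bar C}{C},\qquad 
\Gamma_0(N)=\sup_{\text{phase fading}}\ \limsup_{P\to0}\frac{\bar C}{C}.$$

Additive approximations of capacity say nothing at low rates, where these ratios are the relevant measure.

**Known upper bounds.** Avestimehr, Diggavi and Tse [3] proved $\bar C/C\le 2d(d+1)$ for maximum degree $d$, which is $O(N^2)$. For three nodes with multiple antennas the ratio is at most 2 (Jin and Kim [4]). Niesen and Diggavi [5] asked for guarantees uniform in the network size. They approximated capacity within a factor 14 for symmetric two-hop diamond networks, and within $O(\log^4N)$ for asymmetric ones.

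**Known lower bounds.** Wu and Özgür [6] proved that the cut-set bound is not tight. Stronger converses followed for one relay [7, 8, 9] and for two relays [10, 11]. These give constant ratios. Taking parallel copies of a network [12] makes the additive gap linear in $N$, but does not increase the ratio. To my knowledge, it was open whether the ratio is bounded.

## 2. New results

**Theorem 1.** For all sufficiently large $N$,

$$\frac{N}{4\ln^2N}\le\Gamma(N)\le N-1 .$$

The upper bound holds for every $N\ge2$ and is guaranteed by decode-and-forward.

**Theorem 2.** For all sufficiently large $N$,

$$\frac{N}{4\ln^2N}\le\Gamma_0(N)\le\frac{50N}{\ln^2N}.$$

**Theorem 3.** For all sufficiently large $N$, some three-hop single-antenna network with fixed gains and at most $N$ nodes has $\bar C/C\ge\sqrt N/3$. For all sufficiently large $d$, some single-antenna network with fixed gains and maximum degree at most $d$ has $\bar C/C\ge d/(8\ln d)$.

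For the last result, a source of power $P$ is heard by $K$ relays through $Y_k=X+Z_k$. After each block, the relays speak once each, in turn, on a noiseless bus. All relays hear the bus, and the destination hears only the bus. The total bus rate is $\beta P$ per channel use, with $\beta>1$. Let $C_K(P)$ be the capacity.

**Theorem 4.** For all $K$ and $P$ we have $C_K(P)\le(2\sqrt\beta-1)P$, and

$$\sup_K\ \liminf_{P\to0}\frac{C_K(P)}{P}=2\sqrt\beta-1 .$$

**Method.** The starting idea is Høst-Madsen's [1]: at low power, mutual informations can be replaced by energies, so optimal distributions need not be found. He applied it to *deterministic* codes, in which relays send only reliably decoded functions of the message.

To handle arbitrary codes, we show that a relay can add information to a stronger auxiliary observation only by forwarding its own noise. Forwarding noise costs energy. We use one auxiliary observation per layer, in the spirit of auxiliary receivers [13], and bound every resulting term by an energy.

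Theorem 1 also shows that deterministic codes have the best possible worst-case guarantee relative to $\bar C$, up to a factor $O(\ln^2N)$.

## 3. Two inequalities

If $Z\sim\mathcal{CN}(0,I)$ is independent of $(U,T)$, then

$$I(U;U+Z\mid T)\le \mathbb E\|U\|^2, \tag{1}$$

because $D(\mathcal{CN}(u,I)\,\|\,\mathcal{CN}(0,I))=\|u\|^2$. This is the form of the low-power principle that we need. It holds for every input and every dimension.

**Lemma 5.** Let $S,Z,Z'$ be independent, with $Z,Z'\sim\mathcal{CN}(0,I)$, and let $t>1$. Put

$$Y=S+Z,\qquad V=S+Z'/\sqrt t .$$

Let $M$ be produced from $Y$ alone by a channel with a bounded density $g(m|y)$, with respect to counting or Lebesgue measure. Then

$$I(S;M\mid V)\le\frac{I(Y;M\mid S)}{t-1}.$$

For discrete $M$, with $H(M|S)$ in the numerator, this is an intermediate step in Liu and Özgür [8], who then pass to a dimension-dependent bound. We adapt their argument. The mutual-information form is what allows us to apply (1) and iterate across noisy layers.

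*Proof.* Put $\rho=t^{-1/2}$ and $\sigma=1-\rho^2$. Let $\gamma$ be the law of $Z$, and define $T_\rho h(z)=\mathbb E\,h(\rho z+\sqrt\sigma Z)$. Borell's reverse hypercontractive inequality ([14], restated in [8]), with exponents $0$ and $\sigma$, says that for $h\ge0$,

$$\int\ln T_\rho h\,d\gamma\ \ge\ \frac1\sigma\ln\int h^\sigma d\gamma. \tag{2}$$

The complex case is the real case in twice the dimension.

Define the probability densities

$$p(m|s)=\mathbb E\,g(m|s+Z),\qquad q(m|v)=\mathbb E\,g(m|v+\sqrt\sigma Z).$$

Given $(S,V)$, the density of $M$ is $p(\cdot|S)$. Nonnegativity of relative entropy gives

$$I(S;M|V)\le\mathbb E\ln\frac{p(M|S)}{q(M|V)}. \tag{3}$$

Condition on $(S,M)=(s,m)$. Then $Z'$ still has law $\gamma$. The noise $Z$ has law $\mu=h\gamma$, where $h(z)=g(m|s+z)/p(m|s)$. Also $q(m|V)/p(m|s)=T_\rho h(Z')$. By (2) and Jensen's inequality,

$$-\int\ln T_\rho h\,d\gamma\le-\frac1\sigma\ln\int h^{\sigma-1}d\mu\le\frac{1-\sigma}{\sigma}\int\ln h\,d\mu=\frac{D(\mu\|\gamma)}{t-1}.$$

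The average of $D(\mu\|\gamma)$ over $(S,M)$ is $I(Z;S,M)=I(Y;M|S)$. Substituting in (3) proves the lemma. ∎

## 4. The lower bounds

### The network

The network $\mathcal N(w,L)$ has a source, $L\ge1$ layers of $w$ relays, and a destination. Every transmitter has one antenna, and every receive antenna hears exactly one transmitter. Gains below are power gains.

- Each relay in layer 1 hears the source with gain 1.
- For $1\le\ell<L$, each relay in layer $\ell+1$ hears each relay in layer $\ell$ on a separate antenna, with gain $1/w$.
- The destination hears each relay in layer $L$ on a separate antenna, with gain 1.

Equivalently, each transmitter has its own frequency band.

Regard the gains $c_{ij}$ as edge capacities. Saturating every edge gives a flow of value $w$, so every cut has total gain at least $w$. With independent $\mathcal{CN}(0,P)$ inputs, a cut with transfer matrix $H$ has value

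$$\ln\det(I+PHH^*)=P\sum_{i\in\Omega,\,j\notin\Omega}c_{ij}+O(P^2).$$

Hence

$$\liminf_{P\to0}\ \bar C/P\ge w. \tag{4}$$

**Proposition 6.** For every $P$, the capacity of $\mathcal N(w,L)$ satisfies

$$C\le(L+1)\bigl(1+w^{1/(L+1)}\bigr)P .$$

This holds even if nodes use private randomness.

*Proof.* Fix a code of length $n$ with message $W$. Let $S_0$ be the source codeword, and let $X_{\ell j}\in\mathbb C^n$ be the block sent by relay $j$ of layer $\ell$. Put

$$S_\ell=w^{-1/2}(X_{\ell1},\dots,X_{\ell w}),\qquad 1\le\ell\le L.$$

The entire observation of relay $j$ in layer $\ell$ is $Y_{\ell j}=S_{\ell-1}+Z_{\ell j}$. The network has no feedback, so $Z_{\ell j}$ is independent of $(W,S_{\ell-1})$.

Set $r=w^{1/(L+1)}$. Let $t_\ell=1+r^{\ell+1}$ for $0\le\ell<L$, and let $t_L=w$. Define

$$V_\ell=S_\ell+Z'_\ell/\sqrt{t_\ell}.$$

For $\ell<L$, the noise $Z'_\ell$ is a fresh standard Gaussian used only in the analysis. For $\ell=L$ it is the destination's noise, so $V_L$ is the destination's observation divided by $\sqrt w$.

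Since $I(W;V_\ell)\le I(W;V_{\ell-1})+I(W;V_\ell|V_{\ell-1})$, and $(W,V_{\ell-1})-S_{\ell-1}-V_\ell$ is a Markov chain,

$$I(W;V_L)\le I(S_0;V_0)+\sum_{\ell=1}^L I(S_{\ell-1};V_\ell\mid V_{\ell-1}). \tag{5}$$

By (1), the first term is at most $t_0nP=(1+r)nP$.

Fix $\ell\ge1$ and write $V_\ell=(M_1,\dots,M_w)$, where

$$M_j=X_{\ell j}/\sqrt w+Z'_{\ell j}/\sqrt{t_\ell}.$$

Each $M_j$ is produced from $Y_{\ell j}$ by a channel with bounded density. The $M_j$ are conditionally independent given $(S_{\ell-1},V_{\ell-1})$. Using this independence, then Lemma 5, then data processing and (1), we get

$$\begin{aligned}
I(S_{\ell-1};V_\ell|V_{\ell-1})
&\le\sum_j I(S_{\ell-1};M_j|V_{\ell-1})\\
&\le\frac1{t_{\ell-1}-1}\sum_j I(Y_{\ell j};M_j|S_{\ell-1})\\
&\le\frac1{t_{\ell-1}-1}\sum_j\frac{t_\ell}{w}\,\mathbb E\|X_{\ell j}\|^2\\
&\le\frac{1+r^{\ell+1}}{r^\ell}\,nP\ \le\ (1+r)nP .
\end{aligned}$$

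So (5) is at most $(L+1)(1+r)nP$. Fano's inequality completes the proof. ∎

### Lower bounds in Theorems 1 and 2

For $w\ge3$, take $L=\lceil\ln w\rceil-1$, so that $w^{1/(L+1)}\le e$. By (4) and Proposition 6,

$$\liminf_{P\to0}\frac{\bar C}{C}\ge\frac{w}{(1+e)\lceil\ln w\rceil}. \tag{6}$$

Choose $w=\lfloor N/\ln N\rfloor$. For large $N$ the network has $Lw+2\le N$ nodes. Since $1+e<4$, the right side of (6) exceeds $N/(4\ln^2N)$.

Under phase fading, each receive antenna can undo its single phase. Thus $C$ and $\bar C$ are unchanged, and the same bound holds for $\Gamma_0(N)$. ∎

### Proof of Theorem 3

Replace each receive antenna of the destination, and of the relays in layers $2,\dots,L$, by a new single-antenna *helper* node. The helper hears what that antenna heard. It is heard, with gain 1, only by the antenna's former owner. The owner now has one receive antenna, which hears the sum of its helpers' signals plus noise.

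A node of $\mathcal N(w,L)$ can simulate its helpers and this extra noise. So Proposition 6 also bounds the capacity of the new network. The gains still support a flow of value $w$, so (4) holds too.

For $L=1$, the new network has three hops and $2w+2$ nodes, and

$$\liminf_{P\to0}\frac{\bar C}C\ge\frac{w}{2(1+\sqrt w)}.$$

With $w=\lfloor N/2\rfloor-1$, this is $(1-o(1))\sqrt{N/8}$, which exceeds $\sqrt N/3$ for large $N$.

For general $L$, every node has at most $2w$ neighbours. Take $w=\lfloor d/2\rfloor$ in (6) and use $2(1+e)<8$. ∎

## 5. The upper bound in Theorem 1

We use the multihop decode-and-forward theorem [15, 16]. Let $v_1$ be the source, $v_2,\dots,v_{m-1}$ distinct relays, and $v_m$ the destination. Suppose only $v_1,\dots,v_{m-1}$ transmit. For any jointly Gaussian inputs meeting the power constraints, every rate below

$$\min_{1\le k<m}I(X_{v_1},\dots,X_{v_k};Y_{v_{k+1}}\mid X_{v_{k+1}},\dots,X_{v_{m-1}}) \tag{7}$$

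is achievable.

For a given covariance, Gaussian inputs maximize all cut values simultaneously. Fix a centred Gaussian law attaining $\bar C$. The noises are independent, so subadditivity of entropy gives, for every cut,

$$\bar C\le I(X_\Omega;Y_{\Omega^c}|X_{\Omega^c})\le\sum_{j\notin\Omega}I(X_\Omega;Y_j|X_{\Omega^c}).$$

Some $j\notin\Omega$ therefore has $I(X_\Omega;Y_j|X_{\Omega^c})\ge\bar C/(N-1)$. Start with $\Omega=\{v_1\}$ and keep adding such a node until the destination is added. This defines $v_1,\dots,v_m$.

Let $U$ consist of the destination and all nodes never added. Each mutual information just selected is conditioned on $X_U$. By Gaussianity, it does not depend on the value of $X_U$.

Now use the conditional input law given $X_U=0$. This law is centred and Gaussian, and its covariance is no larger than before, so it meets the power constraints. Every term in (7) is then at least $\bar C/(N-1)$. ∎

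## 6. The upper bound in Theorem 2

The scheme is bursty amplify-and-forward (see [5]), with weights taken from a maximum flow. Strong links are used digitally to limit the accumulation of noise. Throughout, $N$ is large, and all $o(1)$ terms are uniform over networks.

**Step 1: reduction to a flow.** Let $p_{ia}\ge0$, with $\sum_ap_{ia}\le1$, be the fraction of power that node $i$ puts on antenna $a$. Define

$$c_{ij}=\sum_{a,b}p_{ia}|H_{ji}(b,a)|^2 .$$

Choose $p$ to maximize the minimum cut $F$ of the graph with capacities $c_{ij}$. The random phases cancel all cross terms in the expected received energy. Hence (1) gives

$$\bar C\le PF. \tag{8}$$

Node $i$ can send a scalar $x$ by transmitting $\sqrt{p_{ia}}\,x$ from each antenna $a$ in a separate slot, while all other nodes are silent. This costs energy at most $|x|^2$. After matched filtering, each node $j$ obtains $\sqrt{c_{ij}}\,x$ plus independent $\mathcal{CN}(0,1)$ noise. Call this a *broadcast*.

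Put

$$\Phi=\frac{4N}{\ln N},\qquad \mathcal E=\frac\Phi F,\qquad \tau=\lceil\ln^2N\rceil .$$

By the max-flow min-cut theorem, there is an acyclic flow $f_{ij}\le\mathcal Ec_{ij}$ of value $\Phi$. Discard the nodes and edges with no flow. Number the remaining nodes $1,\dots,m$ in topological order, from source to destination.

Let $f_j=\sum_if_{ij}$ for $j\ge2$. Call an edge *strong* if $f_{ij}\ge\tau$, and *weak* otherwise.

**Step 2: the relay operations.** The source holds $x_1=u\sim\mathcal{CN}(0,1)$. Node $j\ge2$ computes

$$x_j=\lambda_j\sum_i\frac{f_{ij}}{f_j}(x_i+\xi_{ij}),\qquad \lambda_j=(1+1/f_j)^{-1/2}, \tag{9}$$

where $x_i+\xi_{ij}$ is its copy of $x_i$.

- On a weak edge, the copy comes from a broadcast of $\sqrt{\mathcal E}\,x_i$. Thus $\xi_{ij}$ is fresh Gaussian noise of variance at most $1/f_{ij}$.
- On a strong edge, the copy is $x_i$ rounded to the square lattice of spacing $N^{-2}$. Thus $|\xi_{ij}|\le N^{-2}$. Step 4 shows how it is delivered.

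Let $x_j^\circ$ solve (9) with the rounding errors set to zero. By induction, $|x_j-x_j^\circ|\le jN^{-2}\le1/N$. Induction and convexity also give

$$\mathbb E|x_j^\circ|^2\le\lambda_j^2\Bigl(1+\sum_i\frac{f_{ij}^2}{f_j^2}\cdot\frac1{f_{ij}}\Bigr)=1 .$$

In particular, $\mathbb E|x_j|^2<2$.

**Step 3: signal and noise at the destination.** Run a random walk backwards from node $m$, moving from $j$ to $i$ with probability $f_{ij}/f_j$. It ends at the source. By flow conservation, it visits node $j\ge2$ with probability $f_j/\Phi$, and it uses edge $ij$ with probability $f_{ij}/\Phi$.

Unrolling (9) gives

$$x_m^\circ=\alpha u+\sum_{ij\text{ weak}}b_{ij}\xi_{ij},\qquad 0\le b_{ij}\le f_{ij}/\Phi ,$$

where $\alpha$ is the expected product of the $\lambda_j$ along the walk. By Jensen's inequality and $f\ln(1+1/f)\le1$,

$$\alpha^2\ge\exp\Bigl(-\sum_{j\ge2}\frac{f_j}\Phi\ln(1+1/f_j)\Bigr)\ge e^{-N/\Phi}=N^{-1/4}.$$

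The noise variance is at most $\Phi^{-2}\sum_{\text{weak}}f_{ij}$. We split this sum in two.

- At most $N^{3/2}$ edges have $j-i\le\sqrt N$. The weak ones among them contribute at most $\tau N^{3/2}$.
- Any path uses at most $\sqrt N$ edges with $j-i>\sqrt N$. Taking expectations over the walk shows that these edges contribute at most $\Phi\sqrt N$.

The noise variance is therefore at most

$$\frac{\tau N^{3/2}+\Phi\sqrt N}{\Phi^2}=N^{-1/2+o(1)}.$$

Including the rounding errors, $\mathbb E|u-x_m/\alpha|^2\le N^{-1/4+o(1)}$. The Gaussian rate-distortion bound gives

$$I(u;x_m)\ge(\tfrac14-o(1))\ln N. \tag{10}$$

**Step 4: coding and energy.** Run $n$ independent copies of the scheme, with the nodes acting in order, and let $n\to\infty$.

Since $\mathbb E|x_i|^2<2$, the rounded value of $x_i$ has entropy at most $4\ln N+O(1)$. To see this, add noise uniform on a lattice cell and apply the Gaussian maximum-entropy bound.

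Give node $i$ a further $\tau$ broadcasts per copy, each with energy $\mathcal E/\tau$. On every strong edge these have SNR at least 1, so together they support $\tau\ln2$ nats per copy. This exceeds the entropy for large $N$. One source code and one channel code therefore deliver the rounded values to all strong neighbours, with error probability tending to zero.

With correct decoding, each node spends mean energy less than $3\mathcal E$ per copy. A node stays silent if its block would need more than $3n\mathcal E$. By the law of large numbers, this event has vanishing probability.

Apart from these vanishing events, the scheme is a memoryless channel $u\to x_m$. A random Gaussian outer code achieves $I(u;x_m)$ nats per copy.

Each copy takes a fixed finite number of slots. For small $P$ we can therefore add idle time to make the total length $3n\mathcal E/P$, which meets the power constraint. By (10) and (8),

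$$C\ge\frac{P}{3\mathcal E}\,I(u;x_m)\ge(1-o(1))\frac{\ln^2N}{48N}\,PF\ge\frac{\ln^2N}{50N}\,\bar C .\qquad∎$$

## 7. Proof of Theorem 4

Put $t=\sqrt\beta>1$.

**Converse.** Let $X$ be the length-$n$ codeword and $M=(M_1,\dots,M_K)$ the bus transcript. Let $V=X+Z'/\sqrt t$ with fresh noise $Z'$.

Given the earlier messages $M^{k-1}$, the noises $Z_k$ and $Z'$ are still standard and independent of each other and of $X$. So Lemma 5 applies conditionally:

$$I(X;M_k|V,M^{k-1})\le\frac{H(M_k|X,M^{k-1})}{t-1}.$$

Sum over $k$, and use (1) and $H(M)\le n\beta P$:

$$I(X;M)\le I(X;V)+\frac{H(M|X)}{t-1}\le tnP+\frac{n\beta P-I(X;M)}{t-1}.$$

Rearranging gives $I(X;M)\le nP(t-1+\beta/t)=nP(2t-1)$. Fano's inequality gives the bound.

**Achievability.** Let $Q$ be the standard normal tail function. For large $a$, put

$$b=(t-1)a,\qquad J=\lfloor e^{ab+a^2/2-a}\rfloor,\qquad K=\lceil a/Q(b)\rceil .$$

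The source sends a pulse of energy $a^2/2$ in one of $J$ positions, chosen uniformly. Each relay takes $\sqrt2$ times the real part of its observation. It then sees $\mathcal N(a,1)$ in the true position and $\mathcal N(0,1)$ elsewhere.

The first relay that sees a value above $a+b$ announces one such position. All other relays stay silent.

The probability that no relay sees the true position cross the threshold is at most $e^{-KQ(b)}\le e^{-a}$. Since $Q(a+b)\le Q(b)e^{-ab-a^2/2}$, the probability of any false crossing is at most

$$KJ\,Q(a+b)\le(a+1)e^{-a}.$$

By Fano's inequality, as $a\to\infty$, the transcript carries

$$(1-o(1))\ln J=(2t-1-o(1))\,a^2/2$$

nats about the position. It takes at most $KJ+1$ values. Since $\ln K\sim b^2/2$, its entropy is at most

$$\ln(KJ+1)=\bigl((t-1)^2+2t-1+o(1)\bigr)\,a^2/2=(\beta+o(1))\,a^2/2 .$$

Now fix $a$ and use a long random outer code over pulse positions. Each relay compresses its sequence of outputs conditionally on those of the earlier relays. By the chain rule, the bus cost per pulse approaches the entropy of the transcript.

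Send $2(1-\varepsilon)P/a^2$ pulses per channel use, which is possible once $P$ is small. For $a$ large enough in terms of $\varepsilon$, both the power and bus constraints hold. The rate is $(1-\varepsilon)(2t-1-o(1))P$. Let $a\to\infty$ and then $\varepsilon\to0$. ∎

Theorem 4 also shows that the constant $1/(t-1)$ in Lemma 5 is optimal for every $t>1$. A smaller constant would put the converse below an achievable rate.

## 8. What remains open

For fixed gains, Theorem 1 determines the exponent of $\Gamma(N)$ but leaves a factor $O(\ln^2N)$. Theorem 2 removes that factor only at low power with phase fading. For single-antenna networks with fixed gains, the worst ratio lies between $\sqrt N/3$ and $N-1$, and I have not determined its exponent.
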